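\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{How Well Constrained Assortments Can Be Optimized\\ under Markov Chain Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Markov chain choice model, a customer moves from product to product until she finds one that is offered or gives up. How well a seller can optimize revenue under a constraint on the assortment has been an open problem. The known guarantees are $1/2-\eps$ for a cardinality constraint and $1/4$ for a matroid constraint, against APX-hardness. We show that the threshold is exactly $1/2$ in both cases. We relax the problem by letting customers accept each product with a suitably calibrated probability, and we analyze the resulting closed form through low-rank perturbations. This gives a deterministic polynomial-time $1/2$-approximation for every matroid. We then add products that act as local aggregators of the demand for other products. They show that a ratio of $1/2+\eta$, for any fixed $\eta>0$, is NP-hard for partition matroids and is impossible for a cardinality constraint under the Exponential Time Hypothesis. Both lower bounds hold with two prices and with customers who substitute at most once.
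\end{abstract}

\section{Introduction}

A seller who drops a product does not lose all of its customers, because some of them turn to substitutes. The Markov chain choice model of \citet{BGG} describes this substitution as a random walk over products that stops at the first one on offer. The model contains the multinomial logit model, and it is widely used in revenue management because an optimal unconstrained assortment can be found by linear programming \citep{FT}.

In practice assortments are constrained. A display has a fixed number of slots, or each category has a quota. \citet{DGSY} showed that the problem with a cardinality constraint is APX-hard and gave a $(1/2-\eps)$-approximation. \citet{Udwani} gave a $1/4$-approximation for matroid constraints, which include quotas. To our knowledge these are the best existing bounds. They leave open whether $1/2$ can be beaten for a cardinality constraint, and whether it can be reached for matroids. We answer both questions.

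Our relaxation uses a matrix from a model of social learning. \citet{ALOS} attach an aggregator to a DeGroot network $T$ and let agent $i$ rely on it with intensity $\beta_i$. They treat this as a low-rank perturbation and express the long-run outcome through the inverse of $\I-(\I-\Diag(\beta))T$. They also contrast a global aggregator, which averages over everyone, with local ones, which preserve information held by a small group. The same matrix governs Markov chain choice when $\beta$ is the indicator of the assortment. We use fractional reliance to obtain the algorithm, and the products we add to obtain the lower bounds resemble local aggregators.

We begin with a structural result. Revenue is neither monotone nor submodular in the assortment, so the standard relaxations do not apply. We calibrate the reliance on each product to the number of times the walk returns to it, and we allow unprofitable products to be switched off. The resulting relaxation has two properties. It is convex whenever weight is shifted from one product to another. And at every fractional point it supplies linear weights that bound the revenue of every assortment.

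The first property permits rounding without loss in any matroid. The second turns every poor fractional point into a cutting plane that retains the optimum. Together they give a deterministic polynomial-time algorithm with ratio exactly $1/2$.

Finally, we show that this ratio is best possible. We build instances with cheap products whose unserved customers spread over a few expensive products. If the expensive products on offer all draw on the same small group of cheap products, the seller can also offer the remaining cheap ones and collect two streams of revenue. If they draw evenly on all of them, the two streams compete for the same customers. Telling these cases apart is NP-hard under a partition matroid. Under a cardinality constraint we prove it intractable assuming the Exponential Time Hypothesis (ETH), which is stronger than $\mathrm{P}\neq\mathrm{NP}$.

\paragraph{Related Literature.}
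The closest papers are \citet{DGSY} and \citet{Udwani}. The former introduced prices adjusted for the externality of products already chosen, and our linear weights are a fractional version of these. The latter placed the problem in the framework of submodular order functions, and obtained $1/2-\eps$ for a knapsack constraint as well. It also proved that $1/2$ cannot be beaten with polynomially many value queries to a general submodular order function. That bound does not apply to an explicitly given Markov chain. Special cases are easier. The logit model is solvable exactly under a cardinality constraint \citep{RSS}, and chains of constant rank admit an approximation scheme \citep{DGZ}.

Our algorithm draws on continuous methods for submodular maximization. Rounding by convexity along exchanges is due to \citet{AS} and \citet{CCPV}, and we use the base-merging procedure of \citet{CVZ}. Inequalities of the type that gives our factor $1/2$ appear in \citet{Roughgarden} and \citet{HSK}. \citet{AFSZ} use the ellipsoid method with related inequalities. What is new here is a relaxation of Markov chain revenue to which these methods apply. The perturbation calculus behind it goes back to \citet{Schweitzer}.

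Our lower bounds also use earlier ideas. The variance calculation for the aggregators is that of the leftover hash lemma \citep{ILL}. The reduction for a cardinality constraint is a birthday repetition \citep{AIM}, as in the hardness results for densest subgraph of \citet{BKRW} and \citet{Manurangsi}. The use of conditional entropies follows \citet{BKRW}, and \citet{CY} relate such entropies to Tur\'an-type theorems. One step is a simple form of the blowing-up lemma of \citet{AGK}.

\paragraph{Paper Outline.}
Section~\ref{sec:model} describes the choice model and its relaxation. Section~\ref{sec:general} derives the two structural properties. Section~\ref{sec:algorithm} turns them into an algorithm. Section~\ref{sec:local} introduces local aggregators and states the lower bounds. Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

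There are $n$ products with prices $r=(r_1,\dots,r_n)^\top\ge0$. All data are rational. Inequalities between vectors and the positive part $x^+$ are taken entrywise, and $\one_S$ is the indicator vector of a set $S$.

\paragraph{Baseline choice.}
The seller offers a set $S$. A customer first asks for product $i$ with probability $\alpha_i$, where $\alpha\ge0$ is a row vector with sum at most one. If $i\in S$, she buys it. Otherwise she next asks for $j$ with probability $T_{ij}$, and leaves with probability $1-\sum_jT_{ij}$. The matrix $T$ is substochastic with spectral radius below one. For $\beta\in[0,1]^n$, let
\[
\Omega(\beta)=\I-(\I-\Diag(\beta))T .
\]
Since $0\le(\I-\Diag(\beta))T\le T$, this matrix has a nonnegative inverse, given by its Neumann series. Expected revenue is
\[
R(S)=\alpha\,\Omega(\one_S)^{-1}\Diag(\one_S)\,r .
\]

\paragraph{Choice with partial reliance.}
Suppose instead that the customer buys $i$ with probability $\beta_i$ each time she asks for it. A small $\beta_i$ can then capture many customers, because the walk may return to $i$ often. We correct for this. Let $g_i=((\I-T)^{-1})_{ii}\ge1$ be the expected number of visits to $i$ by a walk that starts there when nothing is offered. For $y\in[0,1]^n$, set
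\begin{equation}\label{eq:beta}
c_i=y_i+(1-y_i)g_i,\qquad \beta_i(y)=y_i/c_i .
\end{equation}
Then $\beta_i(y)$ increases from $0$ to $1$ with $y_i$. If no other product is available, a customer who reaches $i$ eventually buys it with probability exactly $y_i$. Define
\[
v(y)=\Omega(\beta(y))^{-1}\Diag(\beta(y))\,r,\qquad f(y)=\alpha v(y),\qquad F(y)=\max_{0\le z\le y}f(z).
\]
Thus $f(\one_S)=R(S)$, and $F$ is nondecreasing. We call $F$ the \emph{relaxation}.

\paragraph{Constraints and performance.}
The feasible assortments are the independent sets of a matroid, given by an independence oracle. A \emph{cardinality constraint} bounds $|S|$. A \emph{partition matroid} divides the products into groups and bounds the number offered from each. Let $\OPT$ be the largest revenue of a feasible assortment. A $\gamma$-approximation returns a feasible $S$ with $R(S)\ge\gamma\,\OPT$.

\bigskip\noindent\emph{Remark} --- The vector $v(\one_S)$ is also the limit of DeGroot averaging when each agent $i\in S$ is held at opinion $r_i$ and any missing weight is placed on opinion zero. Our results therefore apply to the choice of stubborn agents with agent-specific opinions. When all these opinions are equal, the problem is submodular and a greedy algorithm achieves $1-1/e$ \citep{Yildiz,GTT}.

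\section{General Substitution Networks}\label{sec:general}

This section places no further restriction on $T$. We show that the relaxation can be evaluated efficiently, and then describe its shape.

\subsection{Computation of the Relaxation}

Write $y_U$ for the vector that agrees with $y$ on $U$ and is zero elsewhere.

\begin{proposition}\label{prop:stop}
Fix $y\in[0,1]^n$ and let $\beta=\beta(y)$. The polyhedron
\[
\Pi(y)=\{v:\ v\ge Tv,\ \ \Omega(\beta)v\ge\Diag(\beta)r\}
\]
has a least element $\bar v$, and
\begin{equation}\label{eq:bellman}
\bar v=T\bar v+\Diag(\beta)(r-T\bar v)^+ .
\end{equation}
With $U=\{i:r_i>(T\bar v)_i\}$, we have $\bar v=v(y_U)$ and $F(y)=\alpha\bar v=f(y_U)$.
\end{proposition}

Proposition~\ref{prop:stop} is the usual solution of an optimal stopping problem. A product stays switched on when its price exceeds the value of letting the customer move on. Minimizing $\sum_iv_i$ over $\Pi(y)$ is a linear program, so $\bar v$, $U$ and $F(y)$ can be computed in polynomial time. In particular, $F(\one_B)=R(B\cap U)$ for every set $B$.

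\subsection{Characterization of the Relaxation}

Let $L=\Diag(g)(\I-T)$. The matrix $L^{-1}$ is nonnegative with unit diagonal, and its $(i,j)$ entry is the probability that a walk from $i$ ever reaches $j$ when nothing is offered. With $\bar v$ as in Proposition~\ref{prop:stop}, define
\[
h=\alpha L^{-1},\qquad b=r-\bar v+L\bar v,\qquad w_i(y)=h_i\,b_i^+ .
\]

\begin{theorem}\label{thm:structure}
The relaxation has the following properties.
\begin{enumerate}
\item For all $i\ne j$, $F$ is convex on every segment in $[0,1]^n$ parallel to $e_i-e_j$.
\item For every $y\in[0,1]^n$ and every assortment $O$,
\begin{equation}\label{eq:weights}
F(y)=\sum_iy_iw_i(y)\qquad\text{and}\qquad R(O)\le F(y)+\sum_{i\in O}w_i(y).
\end{equation}
\end{enumerate}
\end{theorem}

Part 1 is where the calibration \eqref{eq:beta} matters. Shifting weight between two products is a rank-two perturbation of the chain. Its second-order effect has cross terms, which are favorable because the two products compete for customers. It also has own terms, which come from repeat visits. The calibration gives the own terms a favorable sign as well.

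In part 2, the weight $w_i$ is the probability of reaching product $i$ when nothing is offered, times its price net of the revenue it takes from other products. These weights account exactly for current revenue. They also bound what any other assortment could add to it.

\section{How the Relaxation Yields Half of the Optimum}\label{sec:algorithm}

Let $\mathcal P$ be the convex hull of the indicator vectors of feasible assortments. Part 1 of Theorem~\ref{thm:structure} implies that nothing is lost in passing from $\mathcal P$ back to assortments.

\begin{proposition}\label{prop:round}
Given a rational $y\in\mathcal P$, one can find in deterministic polynomial time a feasible assortment $S$ with $R(S)\ge F(y)$.
\end{proposition}

It remains to find a good fractional point.

\begin{theorem}\label{thm:algorithm}
Assortment optimization under Markov chain choice and an arbitrary matroid constraint has a deterministic polynomial-time $1/2$-approximation.
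\end{theorem}

The reason is as follows. Let $O$ be optimal, and suppose that $F(y)<\OPT/2$. Then \eqref{eq:weights} gives $w(y)\cdot\one_O>w(y)\cdot y$. So $w(y)$ identifies a half-space that contains the optimum, even though $F$ is not concave. The ellipsoid method can make only polynomially many such cuts before it runs out of volume. One of the points it visits must therefore round to an assortment with revenue at least $\OPT/2$.

\section{Assortments with Local Aggregators}\label{sec:local}

We now ask whether any efficient algorithm can do better. The instances we use have two layers of products and no cycles.

\subsection{Model with Local Aggregators}

\paragraph{Environment.}
Fix a rational $\eps\in(0,1)$ and positive integers $k$ and $\ell$. Let $V$ be a finite set of \emph{topics}, and let $Q$ be a nonempty finite set of \emph{base products}. Each $q\in Q$ comes with a probability vector $\pi_q$ on $V$. The \emph{load} of a set $X\subseteq Q$ is the measure
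\[
\mu_X=\frac1\ell\sum_{q\in X}\pi_q .
\]

\paragraph{Aggregators.}
Choose a prime $P$ between $\max\{|V|,\lceil k/\eps\rceil\}$ and twice that number, and identify $V$ with a subset of $\{0,\dots,P-1\}$. Let $s=\lfloor\eps P/k\rfloor$ and $\theta=s/P$, so that
\begin{equation}\label{eq:theta}
\frac{\eps}{2k}\le\theta\le\frac{\eps}{k}.
\end{equation}
For each pair $(u,u')\in\{0,\dots,P-1\}^2$ we add an \emph{aggregator product}, associated with the topics
\[
A=\{\tau\in V:\ (u\tau+u')\bmod P<s\}.
\]
Let $\mathcal A$ denote these $P^2$ products. For a uniformly random aggregator, the events $\{\tau\in A\}$ have probability $\theta$ and are pairwise independent.

Every customer first asks for a uniformly random aggregator. Aggregators have price $1$, and base products have price $|Q|/(\theta\ell)$. We set $T_{Aq}=\pi_q(A)/|Q|$ and let all other entries of $T$ be zero. If $X$ is the set of base products on offer, a customer who does not find aggregator $A$ brings expected revenue
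\[
Z_A=\mu_X(A)/\theta .
\]

\begin{proposition}\label{prop:gadget}
Let $X\subseteq Q$ and $C=4/\eps^3$.
\begin{enumerate}
\item If $|X|=\ell$ and $\mu_X$ is supported on at most $k$ topics, then $R(X\cup\mathcal A')\ge2-\eps$ for some $\mathcal A'\subseteq\mathcal A$.
\item If $|X|\le(1+\eps)\ell$ and $\mu_X(W)\le3\eps$ for every set $W$ of at most $Ck$ topics, then $R(X\cup\mathcal A')\le1+6\eps$ for every $\mathcal A'\subseteq\mathcal A$.
\end{enumerate}
\end{proposition}

Proposition~\ref{prop:gadget} converts concentration of the load into revenue. A global aggregator, covering all topics, would see only the total load and could not separate the two cases. A local one sees almost all of its value in rare events when the load is concentrated, and sees close to the average when the load is spread out. Only in the first case can the seller offer most aggregators without displacing sales of base products.

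\subsection{Limits under a Partition Matroid}

\begin{theorem}\label{thm:partition}
For every fixed $\eta>0$, it is NP-hard to obtain a $(1/2+\eta)$-approximation under a partition matroid. This holds even if there are only two prices and each customer asks for at most two products.
\end{theorem}

The quotas force the seller to choose one label for each variable of a constraint satisfaction problem. Consistent labels put the load on few topics, and inconsistent labels spread it out. Together with Theorem~\ref{thm:algorithm}, this identifies $1/2$ as the exact threshold for matroids unless $\mathrm P=\mathrm{NP}$.

\subsection{Limits under a Cardinality Constraint}

A single cardinality constraint cannot force one label per variable. The seller could concentrate the load by choosing many labels for a few variables. We remove this option with a reduction of subexponential size.

\begin{theorem}\label{thm:cardinality}
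Assume ETH. For every fixed $\eta>0$, there is no polynomial-time $(1/2+\eta)$-approximation under a cardinality constraint. This holds even if there are only two prices and each customer asks for at most two products.
\end{theorem}

Theorem~\ref{thm:cardinality} shows that the constant $1/2$ in \citet{DGSY} cannot be improved. A cardinality constraint is a special knapsack constraint, so the same is true of the knapsack guarantee in \citet{Udwani}. In the proof, base products are independent sets of a graph and topics are their halves. An entropy inequality shows that the load cannot be concentrated unless the graph has a large independent set.

\section{Conclusion}\label{sec:conclusion}

Half of the optimal revenue under Markov chain choice can be secured efficiently under any matroid constraint, and no larger fraction can be guaranteed under standard complexity assumptions. The algorithm rests on a calibrated model of partial reliance. The lower bounds rest on local aggregators, which reward the seller for concentrating demand. They show that the difficulty needs neither long chains of substitution nor many price levels.

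Two questions remain. Our lower bound for a cardinality constraint assumes ETH, and we do not know whether it follows from $\mathrm P\ne\mathrm{NP}$. Our rounding exchanges one product for another, so it does not extend directly to the intersection of two matroids.

\appendix
\section{Proofs}\label{app}

\subsection{Proofs from Section~\ref{sec:general}}

\noindent\emph{Proof of Proposition~\ref{prop:stop}.}
Define $\Psi(v)_i=\max\{(Tv)_i,\ \beta_ir_i+(1-\beta_i)(Tv)_i\}$. Then $\Pi(y)=\{v:v\ge\Psi(v)\}$, and \eqref{eq:bellman} reads $\bar v=\Psi(\bar v)$. The map $\Psi$ is monotone and continuous, and it maps the cube $[0,\max_ir_i]^n$ into itself. Its iterates from $0$ therefore increase to a fixed point $\bar v$, which lies in $\Pi(y)$. By the definition of $U$, this point solves the linear system that defines $v(y_U)$. Hence $\bar v=v(y_U)$.

Now take $v\in\Pi(y)$ and $0\le z\le y$, and put $\beta'=\beta(z)\le\beta$. The number $\beta_i'r_i+(1-\beta'_i)(Tv)_i$ lies between the two terms in the definition of $\Psi(v)_i$, so it is at most $v_i$. Thus $\Omega(\beta')v\ge\Diag(\beta')r$. Multiplying by $\Omega(\beta')^{-1}\ge0$ gives $v\ge v(z)$. Taking $z=y_U$ shows that $\bar v$ is the least element of $\Pi(y)$. Taking $v=\bar v$ shows that $f(z)\le\alpha\bar v=f(y_U)$ for all $0\le z\le y$. \qed

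\bigskip
The next lemma gives the effect of a perturbation of $y$. Write $Y=\Diag(y)$ and
\[
E=Y+(\I-Y)L .
\]
Since $c_i\beta_i=y_i$ and $c_i(1-\beta_i)=(1-y_i)g_i$, we have
\begin{equation}\label{eq:E}
E=\Diag(c)\,\Omega(\beta(y))\qquad\text{and}\qquad Ev(y)=Yr .
\end{equation}
In particular, $E^{-1}\ge0$.

\begin{lemma}\label{lem:second}
Let $y\in[0,1]^n$. Let $d$ be a vector supported on coordinates with $0<y_i<1$, and put $D=\Diag(d)$. Then
\[
\frac{\mathrm d^2}{\mathrm dt^2}f(y+td)\Big|_{t=0}=-2\,\alpha E^{-1}D\,M\,D\,\bigl(r-v(y)+Lv(y)\bigr),
\qquad M=(\I-L)E^{-1}.
\]
Whenever $y_i<1$, we have $M_{ii}\le0$ and $M_{ij}\ge0$ for all $j\ne i$.
\end{lemma}

\noindent\emph{Proof.}
Along the line $y+td$, the matrix $E$ is affine in $t$ with derivative $D(\I-L)$. Differentiating $Ev=Yr$ once and then again gives
\[
Ev'=D(r-v+Lv),\qquad Ev''=-2D(\I-L)v' .
\]
Substituting the first identity into the second and multiplying by $\alpha E^{-1}$ proves the formula.

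For the signs, note that $(\I-Y)(\I-L)=\I-E$, so $(\I-Y)M=E^{-1}-\I$. Since $E^{-1}\ge0$, it remains to show that $(E^{-1})_{ii}\le1$. Put $\beta=\beta(y)$. The entry $(\Omega(\beta)^{-1})_{ii}$ is the expected number of visits to $i$ by a walk that starts at $i$ and is stopped according to $\beta$. The unstopped walk returns to $i$ with probability $1-1/g_i$. So each visit of the stopped walk is followed by another with probability at most $(1-\beta_i)(1-1/g_i)$. Therefore
\[
(\Omega(\beta)^{-1})_{ii}\le\frac{1}{\beta_i+(1-\beta_i)/g_i}=c_i .
\]
By \eqref{eq:E}, $(E^{-1})_{ii}=(\Omega(\beta)^{-1})_{ii}/c_i\le1$. \qed

\bigskip\noindent\emph{Proof of Theorem~\ref{thm:structure}.}
We first show that, at every $y$,
\begin{equation}\label{eq:signs}
b_i\ge0\ \ (i\in U),\qquad b_i\le0\ \ (i\notin U),\qquad L\bar v=Yb^+ .
\end{equation}
Let $i\notin U$. Then \eqref{eq:bellman} gives $\bar v_i=(T\bar v)_i\ge r_i$, so $(L\bar v)_i=0$ and $b_i\le0$. Let $i\in U$. Then $\bar v_i$ lies between $(T\bar v)_i$ and $r_i$. So $r_i-\bar v_i\ge0$ and $(L\bar v)_i\ge0$, and hence $b_i\ge0$. Row $i$ of the second identity in \eqref{eq:E}, taken at $y_U$, reads $y_i\bar v_i+(1-y_i)(L\bar v)_i=y_ir_i$. This rearranges to $(L\bar v)_i=y_ib_i$, which proves \eqref{eq:signs}.

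\paragraph{Convexity.}
Let $d=e_i-e_j$ and $\varphi(t)=F(y+td)$, on a nondegenerate interval where $y+td\in[0,1]^n$. By Proposition~\ref{prop:stop}, $\varphi$ is the maximum of the finitely many smooth functions $\varphi_{U'}(t)=f((y+td)_{U'})$, $U'\subseteq\{1,\dots,n\}$. So $\varphi$ is continuous.

Fix an interior point $t_0$, and let $U$ and $b$ be those associated with $y+t_0d$. Then $\varphi_U\le\varphi$, with equality at $t_0$. Coordinates $i$ and $j$ of $y+t_0d$ lie strictly between $0$ and $1$. We may thus apply Lemma~\ref{lem:second} at the point $(y+t_0d)_U$ in the direction $d_U$. With $a=\alpha E^{-1}\ge0$, it gives
\[
\varphi_U''(t_0)=-2\sum_{p,p'\in\{i,j\}\cap U}a_p\,d_pM_{pp'}d_{p'}\,b_{p'} .
\]
Here $b_{p'}\ge0$ by \eqref{eq:signs}. If $p=p'$, then $d_pM_{pp'}d_{p'}=M_{pp}\le0$. If $p\ne p'$, then $d_pM_{pp'}d_{p'}=-M_{pp'}\le0$. Hence $\varphi_U''(t_0)\ge0$.

Suppose that $\varphi(t)+\delta t^2$ is not convex for some $\delta>0$. Then for some affine function $\lambda$, the function $\varphi(t)+\delta t^2-\lambda(t)$ has a local maximum at an interior point $t_0$. The function $\varphi_U(t)+\delta t^2-\lambda(t)$ then has a local maximum there too, although its second derivative is at least $2\delta$. This is a contradiction. Letting $\delta\to0$ proves part 1.

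\paragraph{Linear weights.}
By \eqref{eq:signs}, $F(y)=\alpha\bar v=\alpha L^{-1}Yb^+=\sum_iy_iw_i(y)$. For the inequality, define
\[
\tilde v=\bar v+L^{-1}\Diag(\one_O)\,b^+ .
\]
We have $L\tilde v\ge0$, so $\tilde v\ge T\tilde v$. Since $L^{-1}$ is nonnegative with unit diagonal, each $i\in O$ satisfies
\[
\tilde v_i\ge\bar v_i+b_i=r_i+(L\bar v)_i\ge r_i .
\]
These two facts give $\Omega(\one_O)\tilde v\ge\Diag(\one_O)r$, and hence $\tilde v\ge v(\one_O)$. Therefore
\[
R(O)\le\alpha\tilde v=F(y)+\sum_{i\in O}h_ib_i^+ ,
\]
which proves part 2. \qed

\subsection{Proofs from Section~\ref{sec:algorithm}}

We use two standard algorithmic facts.
\begin{enumerate}
\item[(a)] Given a rational $y$ and an independence oracle, one can find in polynomial time either a hyperplane separating $y$ from $\mathcal P$, or an expression of $y$ as a convex combination of indicator vectors of independent sets \citep{Cunningham}.
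\item[(b)] Let $K$ be a closed convex set in a ball of known radius, and let $\delta>0$. The central-cut ellipsoid method queries polynomially many rational points of polynomial encoding length, measured in the dimension and the encoding lengths of the radius and of $\delta$. If each query $y$ is answered by a vector $u\ne0$ with $u\cdot z\ge u\cdot y$ for all $z\in K$, it ends in oracle-polynomial time with an ellipsoid of volume at most $\delta$ that contains $K$ \citep[Theorem 3.2.1]{GLS}.
\end{enumerate}

\noindent\emph{Proof of Proposition~\ref{prop:round}.}
Use (a) to write $y$ as a convex combination of independent sets, and extend each of them to a base. Since $F$ is nondecreasing, we may assume that $y=\sum_t\lambda_t\one_{B_t}$, where the $B_t$ are bases and $\lambda_t>0$.

Suppose that $B_1\ne B_2$. By the symmetric exchange property of matroids, there are $i\in B_1\setminus B_2$ and $j\in B_2\setminus B_1$ such that $B_1-i+j$ and $B_2-j+i$ are both bases. Making the first replacement moves $y$ to $y-\lambda_1(e_i-e_j)$. Making the second moves it to $y+\lambda_2(e_i-e_j)$. The point $y$ lies between these two points. By part 1 of Theorem~\ref{thm:structure}, one of the moves does not decrease $F$, and we make that move.

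Each move reduces $|B_1\setminus B_2|$ by one. When the two bases coincide, we merge them and continue with the next. All coordinates remain sums of the original $\lambda_t$, so encoding lengths stay polynomial. We end with a base $B$ satisfying $F(\one_B)\ge F(y)$. By Proposition~\ref{prop:stop}, applied at $\one_B$, the feasible set $S=B\cap U$ has $R(S)=F(\one_B)$. \qed

\bigskip\noindent\emph{Proof of Theorem~\ref{thm:algorithm}.}
Coordinates of products that belong to no feasible assortment are held at zero and omitted from all cuts. Let $n'$ be the number of remaining coordinates. We may assume that $n'\ge1$ and $\bar r=\max_ir_i>0$. The polytope $\mathcal P$ contains $0$ and the unit vectors, so its volume is at least $1/n'!$.

By Cramer's rule, we can compute an integer $\Delta$ of polynomial encoding length such that every $R(S)$ is a fraction with denominator at most $\Delta$. Put $\gamma=\Delta^{-2}$. Then
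\begin{equation}\label{eq:gap}
R(S)<\OPT/2\quad\Longrightarrow\quad 2R(S)\le\OPT-\gamma .
\end{equation}
Set $\xi=\gamma/(\bar r+\gamma)$ and $\delta=\xi^{n'}/(2\,n'!)$.

Run the ellipsoid method with parameter $\delta$ on a ball containing $[0,1]^{n'}$, for at most the polynomial time allowed by (b). If a query $y$ is not in $\mathcal P$, answer with a separating hyperplane from (a). If $y\in\mathcal P$, use Proposition~\ref{prop:round} to find and record an assortment $S_y$ with $R(S_y)\ge F(y)$. Then answer with $w(y)$, or stop if this vector is zero. Return the best recorded assortment.

Let $O$ be optimal and $K=(1-\xi)\one_O+\xi\mathcal P$. Then $K\subseteq\mathcal P$, and $K$ has volume at least $2\delta$. Suppose that no recorded assortment has revenue at least $\OPT/2$. At each query $y\in\mathcal P$, \eqref{eq:weights} and \eqref{eq:gap} give
\[
w(y)\cdot\one_O\ \ge\ \OPT-F(y)\ \ge\ F(y)+\gamma .
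\]
In particular, the answer $w(y)$ is nonzero. Since $w(y)\ge0$ and $F(y)\le\bar r$, every $z\in K$ satisfies
\[
w(y)\cdot z\ \ge\ (1-\xi)(F(y)+\gamma)\ \ge\ F(y)=w(y)\cdot y .
\]
All answers are therefore valid for $K$. By (b), $K$ has volume at most $\delta$, which is a contradiction. \qed

\subsection{Proofs from Section~\ref{sec:local}}

\noindent\emph{Proof of Proposition~\ref{prop:gadget}.}
Let $A$ be a uniformly random aggregator. The revenue of $X\cup\mathcal A'$ is the expectation of a variable that equals $1$ if $A\in\mathcal A'$ and $Z_A$ otherwise. Also, $\E Z_A=\mu_X(V)=|X|/\ell$.

For part 1, let $W$ be the support of $\mu_X$, and offer the aggregators that miss $W$. These have $Z_A=0$. By \eqref{eq:theta}, the revenue is
\[
\Pr(A\cap W=\emptyset)+\E Z_A\ \ge\ (1-\theta k)+1\ \ge\ 2-\eps .
\]

For part 2, the revenue is at most $\E\max\{1,Z_A\}$. Let $W=\{\tau:\mu_X(\tau)>\eps^2\theta\}$. Since $\mu_X(V)\le2$, \eqref{eq:theta} gives $|W|\le2/(\eps^2\theta)\le Ck$. Split $Z_A=Z'+Z''$, where $Z'=\mu_X(A\setminus W)/\theta$ and $Z''=\mu_X(A\cap W)/\theta$. Then $\E Z''=\mu_X(W)\le3\eps$ and $\E Z'\le1+\eps$. By pairwise independence,
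\[
\Var Z'\le\frac1\theta\sum_{\tau\notin W}\mu_X(\tau)^2\le2\eps^2 .
\]
Hence
\[
\E\max\{1,Z_A\}\le\max\{1,\E Z'\}+\E|Z'-\E Z'|+\E Z''\le1+\eps+\sqrt2\,\eps+3\eps\le1+6\eps ,
\]
as claimed. \qed

\bigskip
In the two reductions below, we may assume that $\eta\le1/2$, and we fix a rational $\eps\in(0,\eta/4]$. Then $(1/2+\eta)(2-\eps)>1+6\eps$. So a $(1/2+\eta)$-approximation distinguishes $\OPT\ge2-\eps$ from $\OPT\le1+6\eps$. The instances have two prices and customers ask for at most two products, by construction.

\bigskip\noindent\emph{Proof of Theorem~\ref{thm:partition}.}
A label cover instance consists of a biregular bipartite graph with sides $J_1$ and $J_2$, alphabets $\Sigma_1$ and $\Sigma_2$, and a map $\phi_e:\Sigma_1\to\Sigma_2$ for each edge $e$. A labeling satisfies $e=(i,j)$ if $\phi_e$ sends the label of $i$ to the label of $j$. For every $\delta>0$ there are alphabets for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where none satisfies more than a fraction $\delta$ \citep{ALMSS,Raz,Feige}. We take $\delta=\eps^2/C$.

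Let $Q=J_1\times\Sigma_1$, $V=J_2\times\Sigma_2$, $\ell=|J_1|$ and $k=|J_2|$. Let $\pi_{(i,\sigma)}$ be the law of $(j,\phi_e(\sigma))$ for a uniformly random edge $e=(i,j)$ at $i$. The matroid allows at most one product from each group $\{i\}\times\Sigma_1$, and places each aggregator in a group of its own with quota one. The construction takes polynomial time.

Suppose that a labeling satisfies all edges. Let $X$ consist of the labels it gives to $J_1$. Then $|X|=\ell$, and $\mu_X$ is supported on the $k$ labels it gives to $J_2$. Part 1 of Proposition~\ref{prop:gadget} gives $\OPT\ge2-\eps$.

Suppose instead that no labeling satisfies more than a fraction $\delta$ of the edges. A feasible $X\subseteq Q$ is a partial labeling of $J_1$, so $|X|\le\ell$. Let $W\subseteq V$ have $|W|\le Ck$, and view it as a list of labels for each $j\in J_2$. By regularity on $J_1$, $\mu_X(W)$ is the fraction of edges $e=(i,j)$ such that $i$ is labeled and $\phi_e$ sends its label into the list of $j$. At most $\eps k$ lists are longer than $C/\eps$. By regularity on $J_2$, they account for at most a fraction $\eps$ of the edges.

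Label each $j$ that has a nonempty list by a random element of that list, and complete the labeling arbitrarily. The expected fraction of satisfied edges is at least $(\mu_X(W)-\eps)\eps/C$. This is at most $\delta$, so $\mu_X(W)\le2\eps$. Part 2 of Proposition~\ref{prop:gadget} gives $\OPT\le1+6\eps$. \qed

\bigskip
The cardinality constraint requires one more lemma. Logarithms are natural, and $H$ denotes Shannon entropy.

\begin{lemma}\label{lem:entropy}
Let $\Gamma$ be a graph with at most $3N$ vertices and no independent set of size greater than $\omega$. Let $W$ be a family of $m$-element vertex sets. Let $\mathcal G$ be the family of independent sets of size $2m$ for which at least a fraction $\eps$ of the $m$-element subsets belong to $W$. If $\mathcal G\ne\emptyset$, then
\[
\log\bigl((2m)!\,|\mathcal G|\bigr)\le2\log\bigl(m!\,|W|\bigr)-\frac{m^2}{\omega}+2\log(m+1)+4\sqrt{m/\eps}\,\log(3N).
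\]
\end{lemma}

\noindent\emph{Proof.}
Choose $q\in\mathcal G$ uniformly, and list its elements in uniformly random order as $z_1,\dots,z_{2m}$. Let $\tau=\{z_1,\dots,z_m\}$. Then
\begin{equation}\label{eq:ent0}
H(z_1,\dots,z_{2m})=\log\bigl((2m)!\,|\mathcal G|\bigr),\qquad H(z_1,\dots,z_m)=H(\tau)+\log m!\,.
\end{equation}

\paragraph{Decay of conditional entropies.}
Put $H_t=H(z_t\mid z_1,\dots,z_{t-1})$. Fix $t<2m$ and condition on $z_1,\dots,z_{t-1}$. By exchangeability, $z_t$ and $z_{t+1}$ have the same conditional law $\nu$. They are always distinct and nonadjacent.

By the theorem of \citet{MS}, two independent samples from any distribution on the vertices of $\Gamma$ are distinct and nonadjacent with probability at most $1-1/\omega$. The conditional joint law of $(z_t,z_{t+1})$ is thus supported on a set of $\nu\otimes\nu$-measure at most $1-1/\omega$. Its relative entropy with respect to $\nu\otimes\nu$ is therefore at least $-\log(1-1/\omega)\ge1/\omega$.

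Averaging over the conditioning shows that the conditional mutual information of $z_t$ and $z_{t+1}$ is at least $1/\omega$. By exchangeability, this mutual information equals $H_t-H_{t+1}$. Hence $H_t-H_{t+m}\ge m/\omega$ for $t\le m$, and
\begin{equation}\label{eq:ent1}
2H(z_1,\dots,z_m)-H(z_1,\dots,z_{2m})=\sum_{t=1}^m(H_t-H_{t+m})\ge\frac{m^2}{\omega}.
\end{equation}

\paragraph{A short description of $\tau$.}
Let $\tau'$ be a member of $W$ contained in $q$ that minimizes $\rho=|\tau\setminus\tau'|$, with ties broken in a fixed way. Condition on $q$. Swapping an element of $\tau$ for an element of $q\setminus\tau$ changes $\rho$ by at most one.

Reveal $z_1,\dots,z_m$ one at a time. Given the past, two possible values of $z_t$ can be coupled by transposing them in the ordering, and this changes $\tau$ by at most one swap. So the Doob martingale of $\rho$ has increments of absolute value at most one, and $\Var(\rho\mid q)\le m$. Since $\rho=0$ with conditional probability at least $\eps$,
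\[
\eps\,\E[\rho\mid q]^2\le\Var(\rho\mid q)\le m .
\]
Thus $\E\rho\le\sqrt{m/\eps}$.

The set $\tau$ is determined by $\tau'\in W$, the number $\rho\in\{0,\dots,m\}$, and the $\rho$ vertices removed from $\tau'$ together with the $\rho$ vertices added to it. Therefore
\begin{equation}\label{eq:ent2}
H(\tau)\le\log|W|+\log(m+1)+2\sqrt{m/\eps}\,\log(3N).
\end{equation}
Combining \eqref{eq:ent0}, \eqref{eq:ent1} and \eqref{eq:ent2} proves the lemma. \qed

\bigskip\noindent\emph{Proof of Theorem~\ref{thm:cardinality}.}
ETH implies that satisfiability of 3-CNF formulas with $N_0$ clauses cannot be decided in time $2^{o(N_0)}$ \citep{IPZ}. By the quasi-linear PCP theorem \citep{Dinur}, there is a constant $\delta_0\in(0,1)$ and a polynomial-time map from such a formula to a 3-CNF formula with $N\le N_0(\log N_0)^{O(1)}$ clauses, with the following properties. If the original is satisfiable, so is the new one. Otherwise no assignment satisfies more than $(1-\delta_0)N$ clauses. By repeating all clauses we may assume that $N\ge N_0$.

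Form a graph $\Gamma$ with one vertex for each occurrence of a literal in the new formula. Join two vertices if they lie in the same clause or are negations of each other. Then $\Gamma$ has at most $3N$ vertices. Its independence number is the largest number of clauses that can be satisfied together.

\paragraph{Construction.}
Let $m=\lceil N^{3/4}\rceil$, $k=\binom Nm$ and $\ell_0=\binom N{2m}$, with $N$ large enough that $2m<N$. Let $V$ be the family of all $m$-element vertex sets. The family $\mathcal A$ depends only on $V$, $k$ and $\eps$, so we can set $\kappa=\lceil|\mathcal A|/\eps\rceil$ and $\ell=\kappa\ell_0$.

Let $Q$ consist of $\kappa$ copies of each independent set $q$ of size $2m$, and let $\pi_q$ be uniform on the $m$-element subsets of $q$. If $Q$ is empty, the formula is unsatisfiable and we stop. The constraint allows at most $\ell+|\mathcal A|$ products. The instance can be built in time $N^{O(m)}=2^{O(N^{3/4}\log N)}=2^{o(N_0)}$.

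\paragraph{Satisfiable formulas.}
Take an independent set of size $N$, and let $X$ consist of all copies of all its $2m$-element subsets. Then $|X|=\ell$, and $\mu_X$ is supported on $k$ topics. The assortment in part 1 of Proposition~\ref{prop:gadget} is feasible, so $\OPT\ge2-\eps$.

\paragraph{Unsatisfiable formulas.}
Let $W\subseteq V$ have $|W|\le Ck$, and let $\mathcal G$ be as in Lemma~\ref{lem:entropy}, with $\omega=(1-\delta_0)N$. We have
\[
\frac{(m!\,k)^2}{(2m)!\,\ell_0}=\prod_{t=0}^{m-1}\frac{N-t}{N-m-t}\le\exp\Bigl(\frac{m^2}{N-2m}\Bigr).
\]
If $\mathcal G$ is nonempty, the lemma therefore gives
\[
\log\frac{|\mathcal G|}{\ell_0}\le2\log C+\frac{m^2}{N-2m}-\frac{m^2}{(1-\delta_0)N}+2\log(m+1)+4\sqrt{m/\eps}\,\log(3N).
\]
The second and third terms sum to $-\bigl(\tfrac{\delta_0}{1-\delta_0}+o(1)\bigr)\sqrt N$, and the other terms are $O(N^{3/8}\log N)$. So $|\mathcal G|\le\eps\ell_0$ for all large $N$, uniformly in $W$.

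Let $X$ be the set of base products in a feasible assortment. Then $|X|\le\ell+|\mathcal A|\le(1+\eps)\ell$. At most $\kappa|\mathcal G|\le\eps\ell$ of its members have $\pi_q(W)\ge\eps$. Hence
\[
\mu_X(W)\le\eps+\eps(1+\eps)\le3\eps .
\]
Part 2 of Proposition~\ref{prop:gadget} gives $\OPT\le1+6\eps$.

A polynomial-time $(1/2+\eta)$-approximation would thus decide satisfiability in time $2^{o(N_0)}$, contradicting ETH. \qed

\end{document}
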